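\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\alf}[2]{\alpha_{#1\backslash #2}}
\newcommand{\off}[2]{m_{#1\to #2}}
\newcommand{\sT}{\mathsf T}
\newcommand{\sB}{\mathsf B}
\newcommand{\sA}{\mathsf A}
\newcommand{\cK}{\mathcal K}
\newcommand{\cC}{\mathcal C}
\newcommand{\cS}{\mathcal S}
\newcommand{\ins}{\mathrm{in}}
\newcommand{\outs}{\mathrm{out}}
\newcommand{\eps}{\epsilon}

\begin{document}
\title{The Optimal Convergence Time of the Natural Dynamics\\ for Bargaining on Exchange Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kanoria, Bayati, Borgs, Chayes and Montanari proposed a local dynamics for bargaining among $n$ players on a network. They bounded the time it needs to approach the Nash bargaining solution by a quantity of order $n^7$, assuming that the solution is unique and that its distinct slacks are separated by a gap. The exponent was later lowered to $4+o(1)$ under the gap assumption.

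We remove both assumptions and find the exact order of the worst-case convergence time. Suppose only that the matching LP has a unique optimum, which is integral. From any initial condition, the dynamics is within $\eps$ of an exact Nash bargaining solution after
$O(nW/\sigma+n^2\log(W/\eps))$ steps, where $W$ is the largest weight and $\sigma$ is the largest achievable margin of stability. Both terms are optimal, and the conclusion can fail if the LP has several optima. The players identify their partners after $O(\min\{nW/\sigma,\,W^2/\sigma^2\})$ steps.

The analysis compares the dynamics with an assisted process that freezes players in order of increasing slack, and bounds the assistance on all scales at once.
\end{abstract}

\section{Introduction and main results}

An exchange network is a graph $G=(V,E)$ on $n$ players, with a weight $w_{ij}>0$ on each edge. Two neighbors who agree to trade divide $w_{ij}$ between them, and nobody may trade twice. An \emph{outcome} $(M,\gamma)$ consists of a matching $M$ and earnings $\gamma_i\ge0$, with $\gamma_i+\gamma_j=w_{ij}$ on $M$ and $\gamma_i=0$ for unmatched $i$. It is a \emph{Nash bargaining (NB) solution} \cite{Rochford,CookY,KT} if it has the following two properties, where $\partial i$ is the neighborhood of $i$.

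\smallskip\noindent\emph{Stability.} Every edge satisfies $\gamma_i+\gamma_j\ge w_{ij}$.

\smallskip\noindent\emph{Balance.} Every $(i,j)\in M$ satisfies
\[
\gamma_i-\max_{k\in\partial i\setminus j}(w_{ik}-\gamma_k)_+=\gamma_j-\max_{k\in\partial j\setminus i}(w_{jk}-\gamma_k)_+ .
\]
A maximum over the empty set is $0$. We ask how long players who see only their neighbors need in order to reach such a solution.

\subsection{The natural dynamics}

In the model of \cite{K09}, player $i$ tells each neighbor $j$ the value $\alf ij$ of her best alternative to $j$. Let $W=\max w_{ij}$. A message vector $\alpha\in[0,W]^{2|E|}$ determines the offers
\begin{equation}\label{eq:offer}
\begin{split}
\off ij&=(w_{ij}-\alf ij)_+-\tfrac12(w_{ij}-\alf ij-\alf ji)_+\\
&=\Big(\min\Big\{w_{ij}-\alf ij,\ \tfrac12(w_{ij}-\alf ij+\alf ji)\Big\}\Big)_+
\end{split}
\end{equation}
and the estimated earnings $\gamma_i=\max_{k\in\partial i}\off ki$. For a damping factor $\kappa\in(0,1)$, the \emph{natural dynamics} is
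\[
\alpha^{t+1}=(1-\kappa)\alpha^t+\kappa\,\sT\alpha^t,\qquad (\sT\alpha)_{i\backslash j}=\max_{k\in\partial i\setminus j}\off ki .
\]
All norms below are sup norms. The letters $C,c$ denote positive constants that depend only on $\kappa$ and may change from line to line.

By (\ref{eq:offer}), the offers, the earnings and $\sT$ are nonexpansive functions of $\alpha$. Hence neither the distance between two trajectories nor the \emph{residual} $\|\sT\alpha^t-\alpha^t\|$ can increase. We also use a theorem of Baillon and Bruck \cite{BB,CSV}: the damped iteration of a nonexpansive self-map of a convex set of diameter $\Delta$ in a normed space has residual at most $\Delta/\sqrt{\pi\kappa(1-\kappa)t}$ at time $t$. Thus, if $\alpha^0$ is within $D$ of a fixed point,
\begin{equation}\label{eq:BB}
\|\sT\alpha^t-\alpha^t\|\le CD/\sqrt t .
\end{equation}

\subsection{Main results: Convergence time and pairing time}

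The \emph{margin} of an instance is the largest $\sigma$ for which some outcome $(M,\gamma)$ satisfies
\begin{equation}\label{eq:margin}
\gamma_i\ge\sigma\ \text{ for matched }i,\qquad \gamma_i+\gamma_j\ge w_{ij}+\sigma\ \text{ for }(i,j)\in E\setminus M .
\end{equation}
Consider the matching LP, which maximizes $\sum_e w_e\chi_e$ over $\chi\ge0$ with $\sum_{e\ni i}\chi_e\le1$ for all $i$. By strict complementary slackness, $\sigma>0$ if and only if this LP has a unique optimum and that optimum is integral. The optimum is then $M$.

\begin{theorem}\label{thm:main}
Let $G$ have margin $\sigma>0$. From any $\alpha^0\in[0,W]^{2|E|}$, the natural dynamics converges to a fixed point $\alpha^\infty$ whose earnings $\gamma^\infty$ form an NB solution with $M$. For $0<\eps\le W/2$ and
\[
t\ \ge\ C\Big(\frac{nW}{\sigma}+n^2\log\frac W\eps\Big),
\]
we have $\|\alpha^t-\alpha^\infty\|\le\eps$ and $\|\gamma^t-\gamma^\infty\|\le\eps$.
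\end{theorem}

The main theorem of \cite{K09} gives the time $Cn^7(W/\sigma'+\log(1+\sigma'/\eps))$ for instances with a unique NB solution of gap $\sigma'$. The gap is at most the minimum of $\sigma_1,\sigma_2-\sigma_1,\sigma_3-\sigma_2,\dots$, where the $\sigma_q$ are the successive slacks in the procedure of Kleinberg and Tardos \cite{KT}. The margin is $\sigma_1$, so $\sigma\ge\sigma'$. Theorem \ref{thm:main} therefore replaces $n^7$ by at most $n^2$. It also allows ties between slacks and a continuum of solutions.

The bound is optimal in all its parameters.

\begin{theorem}\label{thm:lower}
Let $n\ge C$, $0<\sigma\le W/8$ and $0<\eps\le cW$. There is an instance with at most $n$ players, largest weight $W$ and margin $\sigma$, and an initial condition, such that $\|\gamma^t-\gamma^\infty\|>\eps$ for all $t\le c\,(nW/\sigma+n^2\log(W/\eps))$.
\end{theorem}

Nor can the hypothesis $\sigma>0$ be dropped. On $K_{2,3}$ with unit weights NB solutions exist, but the vector with all messages equal to $1/2$ is a fixed point at which all five players expect to earn $1/2$. No outcome has these earnings.\footnote{This example also shows that Theorem 1(b) in the arXiv version of \cite{B15}, which concerns LPs with several optima, needs an additional hypothesis. We do not use that statement.}

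Finally, the time needed to find the matching has a bound that does not depend on the size of the network.

\begin{theorem}\label{thm:pairing}
Let $\sigma>0$ and $t\ge C(W/\sigma)\min\{n,W/\sigma\}$. At time $t$, every player matched in $M$ receives her unique best offer from her partner, and unmatched players receive only zero offers.
\end{theorem}

\subsection{Related work}

Kleinberg and Tardos \cite{KT} compute NB solutions by fixing earnings in order of increasing slack. Azar et al.\ \cite{Azar} proved that a local edge-balancing dynamics converges once the matching is given. Celis, Devanur and Peres \cite{CDP} related that dynamics to random-turn games and obtained tight polynomial rates for a class of unweighted graphs.

For the natural dynamics, the best previous bound we know on the distance to an exact solution is due to Draief and Vojnovi\'c \cite{DV}. They reduced the exponent $7$ of \cite{K09} to $4+\delta$, for any $\delta>0$, under the gap condition. In later work \cite{K11,B15}, the authors of \cite{K09} proved convergence on all instances, and introduced (\ref{eq:BB}) to this subject to show that the residual falls below $\eps$ in $O(W^2/\eps^2)$ steps. This yields approximately balanced outcomes, which is a weaker guarantee than proximity to an NB solution. We use (\ref{eq:BB}) as a preliminary step.

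Two related iterations supply ideas that we borrow. Schulman and Sinclair \cite{SS} analyzed a two-phase variant of Osborne's $L_\infty$ matrix balancing, whose update has the same form as our map $\sB$ below. Their one-sided raising operation appears in the proof of Lemma \ref{lem:proj}. Amir, Nazarov and Peres \cite{ANP} proved sharp rates for Lipschitz learning, an analogue without edge weights. They propagate a concave modulus of continuity by lengthening and shortening a path, and the barriers in Sections \ref{sec:match} and \ref{sec:balance} adapt this argument. The main difficulty in our setting is that weights create many levels of slack, and that at each level alternating cycles may come to rest at positions that depend on the trajectory.

\subsection{Outline of the proof}

The proof has two parts. We first show that the messages become consistent with the matching $M$. We then analyze the simpler dynamics that takes over afterwards.

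\subsubsection{The slack digraph}

We modify the instance in two ways. First, we pass to the bipartite double cover, which has a \emph{buyer} and a \emph{seller} copy of each player. Trajectories and outcomes lift to the cover, and an outcome is an NB solution exactly when its lift is. Second, we attach a leaf to each matched player by an edge of weight zero. Such edges carry only zero offers, so the old messages evolve as before. Property (\ref{eq:margin}) is preserved, and $M$ now has at most $n$ edges.

Form a digraph as follows. Each edge of $M$ is a \emph{free node} $v$, with buyer $i_v$, seller $j_v$ and weight $w_v$. Each unmatched buyer is a \emph{source} and each unmatched seller is a \emph{sink}. Sources and sinks are called \emph{terminals}, and have $w_v=0$. An edge $e\notin M$ joining the buyer of $u$ to the seller of $v$ becomes an arc $e=(u,v)$ of cost $c_e=w_v-w_e$.

A real vector $x$ on the nodes, always taken to vanish at terminals, pays $x_v$ to the buyer of $v$ and $w_v-x_v$ to the seller. The \emph{slack} of $e=(u,v)$ is
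\[
s_e(x)=c_e+x_u-x_v .
\]
Because of the leaves, a free node $v$ has an arc to a sink with slack $x_v$ and an arc from a source with slack $w_v-x_v$. For a walk $P$, write $|P|$ for its number of arcs and $c(P)$ for its cost. Its total slack depends on $x$ only through the two ends. So (\ref{eq:margin}) gives
\begin{equation}\label{eq:cycles}
c(P)\ge\sigma|P|\quad\text{for every cycle and every source--sink walk }P.
\end{equation}
In particular, every arc has a free endpoint.

For free $v$, let $\ins_v(x)$ and $\outs_v(x)$ be the least slacks of arcs entering and leaving $v$, and put
\[
(\sB x)_v=x_v+\tfrac12\big(\ins_v(x)-\outs_v(x)\big)
=\tfrac12\Big(\min_{e=(u,v)}(x_u+c_e)+\max_{e=(v,u)}(x_u-c_e)\Big).
\]
The map $\sB$ is monotone and nonexpansive. The vector $x$ is an NB solution exactly when its slacks are nonnegative and $\sB x=x$.

Given messages $\alpha$, write
\[
f_v=\alf{i_v}{j_v},\qquad g_v=w_v-\alf{j_v}{i_v}.
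\]
Let $\sA(x)$ be the message vector in which $f_v=x_v-\outs_v(x)$, $g_v=x_v+\ins_v(x)$, and each message along an edge outside $M$ equals the sender's payment under $x$. The map $\sA$ is nonexpansive. An \emph{NB point} is a vector $\sA(x)$ with $\sB x=x$. Section \ref{sec:fixed} shows that NB points exist, that they are fixed by $\sT$, and that their earnings are NB solutions.

\subsubsection{Convergence}

Theorem \ref{thm:main} reduces to the following statement.

\begin{theorem}\label{thm:half}
If $\alpha^0$ is within $D$ of an NB point, then after $C(n^2+nD/\sigma)$ steps the dynamics is within $D/2$ of an NB point.
\end{theorem}

\begin{proof}[Proof (Theorem \ref{thm:main})]
Start with $D=W$ and apply Theorem \ref{thm:half} $k$ times. This takes at most $C(kn^2+nW/\sigma)$ steps, after which the trajectory stays within $2^{-k}W$ of one NB point. So it converges, and the limit is an NB point because these form a closed set. Take $k=\lceil\log_2(2W/\eps)\rceil$.
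\end{proof}

Theorem \ref{thm:half} rests on two lemmas, proved in Sections \ref{sec:match} and \ref{sec:balance}.

\begin{lemma}\label{lem:match}
There is a constant $C_1$ with the following property. Let $\alpha^0$ have residual at most $\rho$ and lie within $D$ of an NB point, where $\rho,D>0$. For each
\[
t\ge C\Big(1+\frac D\rho+\frac D\sigma\min\Big\{n,1+\frac D\sigma\Big\}\Big)
\]
there is $x$ with $\|\alpha^t-\sA(x)\|\le C_1\rho$ and $\|\sB x-x\|\le C_1\rho$, all of whose slacks are at least $\sigma/4-C_1\rho$.
\end{lemma}

The second lemma concerns the \emph{balancing dynamics} on pairs $X=(x,p)$:
\[
x^{t+1}=(1-\kappa)x^t+\kappa p^t,\qquad p^{t+1}=(1-\kappa)p^t+\kappa\,\sB x^t .
\]
This dynamics is nonexpansive too, so its residual $\max\{\|p-x\|,\|\sB x-p\|\}$ does not increase. Its \emph{fixed pairs} are the $(x,x)$ with $\sB x=x$.

\begin{lemma}\label{lem:balance}
There is a constant $C_2\ge5$ with the following property. Let $\theta_0>0$, and let $X^0$ have residual at most $\theta_0/C_2$ and lie within $D$ of a fixed pair. After $Cn(n+D/\theta_0)$ steps, the balancing dynamics is within $C_2n\theta_0$ of a fixed pair.
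\end{lemma}

\section{Fixed point properties: Proof of Theorems \ref{thm:pairing} and \ref{thm:half}}\label{sec:fixed}

We work with vectors that are balanced up to a given level of slack. For real $\ell$, define $\sB_\ell$ at free nodes by
\[
(\sB_\ell x)_v=x_v+\tfrac12\big(\min\{\ins_v(x),\ell\}-\min\{\outs_v(x),\ell\}\big),
\]
and let $\cK_\ell$ be its set of fixed points. The map $\sB_\ell$ is monotone, since it is $\sB$ with a loop of cost $\ell$ added at each free node. The sets $\cK_\ell$ decrease with $\ell$.

Let $x\in\cK_\ell$. A node is \emph{frozen} (at level $\ell$) if it is a terminal or $\ins_v(x)=\outs_v(x)<\ell$. An arc is \emph{active} if it has an unfrozen endpoint. Active arcs have slack at least $\ell$. The \emph{cell} of $x$ is
\[
\cC_\ell(x)=\{y:\ y_v=x_v\text{ for frozen }v,\ \ s_e(y)\ge\ell\text{ for active }e\}.
\]
A walk is \emph{active} if its arcs are active and its interior nodes are unfrozen. A \emph{path} will mean an active walk whose interior nodes are distinct. Its ends may coincide with other nodes of the walk, and it has at most $n+1$ arcs. For $r\ge\ell$, the \emph{deficit} of $x$ is
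\[
\omega(r)=\max_{\text{paths }P}\ \sum_{e\in P}\big(r-s_e(x)\big),
\]
where the empty path is allowed. It is convex and nondecreasing in $r$, with $0\le\omega(r)\le(n+1)(r-\ell)$.

\begin{lemma}\label{lem:cell}
Let $x\in\cK_\ell$. Its cell is a compact convex subset of $\cK_\ell$, and all points of the cell have the same frozen nodes. The cell is invariant under $\sB$ and under $\sB_r$ for $r\ge\ell$. All slacks of $x$ are at least $\min\{\ell,\sigma\}$.
\end{lemma}

\begin{proof}
The arcs to the leaves make the cell bounded. Throughout the cell, the arcs of slack less than $\ell$ are the same, have the same slacks, and join frozen nodes. This proves the first assertion and shows that $\sB$ and $\sB_r$ do not move frozen nodes.

Let $y$ be in the cell and let $e=(u,v)$ be active. Either map lowers $y_u$ by at most $(s_e(y)-\ell)/2$ and raises $y_v$ by at most the same amount. So the slack of $e$ remains at least $\ell$.

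If the least slack of $x$ is less than $\ell$, an arc attaining it extends in both directions by arcs of equal slack. This produces a cycle or a source--sink walk, and (\ref{eq:cycles}) applies.
\end{proof}

The deficit bounds the cost of raising the level. The proof is in Appendix \ref{app:proj}.

\begin{lemma}\label{lem:proj}
For $x\in\cK_\ell$ and $r>\ell$, there is $z\in\cK_r\cap\cC_\ell(x)$ with $\|z-x\|\le\omega(r)$ and $\|\sB z-z\|\le\|\sB x-x\|$.
\end{lemma}

The next lemma connects the two dynamics.

\begin{lemma}\label{lem:lift}
Let $\ell>0$, $z\in\cK_\ell$ and $\|\sB z-z\|\le\ell$. Run the natural dynamics from $\sA(z)$ and the balancing dynamics from $(z,\sB z)$. At each time $t$, the messages along edges outside $M$ are those of $\sA(x^t)$. Moreover $p^t=(f^t+g^t)/2$ and
\begin{equation}\label{eq:fg}
f^{t+1}=(1-\kappa)f^t+\kappa\big(x^t-\outs(x^t)\big),\qquad
g^{t+1}=(1-\kappa)g^t+\kappa\big(x^t+\ins(x^t)\big).
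\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:cell}, $x^t$ and $p^t$ stay in $\cC_\ell(z)$ and have positive slacks. We use induction on $t$. The initial values and (\ref{eq:fg}) give $0\le f^t_v\le g^t_v\le w_v$, so $j_v$ offers $p_v^t$ to $i_v$.

Along an arc $e=(u,v)$, the buyer of $u$ is offered $(x_u^t-s_e(x^t))_+$. This is zero if $u$ is a source. If $u$ is free, the best such offer is $x_u^t-\outs_u(x^t)$, which gives (\ref{eq:fg}) for $f$. This offer is at most $p_u^t$: either $u$ is frozen and $p_u^t=x_u^t$, or $\outs_u(x^t)\ge\ell\ge\|p^t-x^t\|$. So $\sT$ assigns the value $p_u^t$ to each message from $i_u$ to a non-partner. The argument for sellers is symmetric.
\end{proof}

By Brouwer's theorem, $\sB$ has a fixed point in the cell of vectors with nonnegative slacks. Any fixed point $x$ lies in every $\cK_\ell$, so its slacks are at least $\sigma$ and it is an NB solution. By Lemma \ref{lem:lift} and its proof, $\sA(x)$ is fixed by $\sT$ and its earnings are the payments under $x$.

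\begin{proof}[Proof (Theorem \ref{thm:half})]
Put $\theta_0=D/(8C_2n)$ and $\ell=\theta_0/C_2$. By (\ref{eq:BB}), the residual is at most $\ell/C_1$ after $Cn^2$ steps. After $C(n+nD/\sigma)$ more steps, Lemma \ref{lem:match} gives an $x$ such that $\sA(x)$ is within $\ell$ of the current messages, $\|\sB x-x\|\le\ell$, and all slacks are at least $-\ell$. In particular $x\in\cK_{-\ell}$.

Lemma \ref{lem:proj} gives $z\in\cK_\ell$ with $\|\sB z-z\|\le\ell$ and $\|z-x\|\le2(n+1)\ell$. Thus $\sA(z)$ is within $5n\ell\le D/8$ of the current messages. It suffices to bring the trajectory from $\sA(z)$ within $D/4$ of an NB point.

That trajectory is described by Lemma \ref{lem:lift}, and $(z,\sB z)$ is within $2D$ of a fixed pair. By Lemma \ref{lem:balance}, after $Cn^2$ steps $(x^t,p^t)$ stays within $D/8$ of a fixed pair $(x^*,x^*)$. At that time the messages are within $CD$ of $\sA(x^*)$. By (\ref{eq:fg}), they are within $D/4$ of it after $C$ further steps.
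\end{proof}

\begin{proof}[Proof (Theorem \ref{thm:pairing})]
Let $D=\min\{W,n\sigma\}$. If $D<W$, repeated use of Theorem \ref{thm:half} brings the messages within $D$ of an NB point in $CnW/\sigma$ steps. Apply (\ref{eq:BB}) and Lemma \ref{lem:match} with $\rho=c\sigma$, for a small $c$. At every time after $C(D/\sigma)^2$ further steps, the messages are within $C_1\rho$ of some $\sA(x)$ with $\|\sB x-x\|\le C_1\rho$ and all slacks at least $\sigma/8$.

Under $\sA(x)$, the buyer $i_v$ is offered $(\sB x)_v$ by her partner and at most $x_v-\sigma/8$ by anyone else. The same comparison holds for sellers. For an unmatched player $k$ and a neighbor $i$, we have $w_{ik}-\alf ik\le-\sigma/8$. For small $c$, the required strict inequalities survive an error of $C_1\rho$.
\end{proof}

\section{Finding the matching: Proof of Lemma \ref{lem:match}}\label{sec:match}

Put $k_*=\min\{n+1,\lceil8D/\sigma\rceil\}$ and $\delta=\min\{\rho,\ \sigma/(16(k_*+2))\}$.

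\paragraph{Estimates.}
For an arc $e=(u,v)$, let $a_e$ be the message sent along $e$ by the buyer, and let $b_e$ be $w_v$ minus the message sent along $e$ by the seller. The \emph{estimates} at $v$ are the $a_e$ for arcs leaving $v$, the $b_e$ for arcs entering $v$, and also $0$ if $v$ is a terminal. Let $h_v$ and $l_v$ be the largest and smallest estimates. For free $v$, put $p_v=(f_v+g_v)/2$ and
\[
\hat h_v=\max\{f_v,p_v\},\qquad H_v=\max\{h_v,\hat h_v+\delta\},\qquad L_v=\min\{l_v,\,g_v-\delta,\,p_v-\delta\}.
\]
At terminals put $H_v=h_v$ and $L_v=l_v$. Then $H_v=0$ at sinks and $L_v=0$ at sources. Exchanging buyers with sellers reverses the arcs and exchanges $H_v$ with $w_v-L_v$, so each bound on $H$ has a counterpart for $L$.

For a walk $P$ from $u$ to $v$, possibly of length zero, let
\[
\Delta(P)=H_v-L_u-c(P).
\]
This is a convex function of $\alpha$. At an NB point it is at most $2\delta-\sigma|P|$. Hence at all times
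\begin{equation}\label{eq:crude}
\Delta(P)\le2D+2\delta-\sigma|P| .
\end{equation}

\paragraph{One step.}
A prime denotes evaluation at $\sT\alpha$. Let $v$ be free, and put $Q=\max_{e=(v,u)}(H_u-c_e)$. The arc to the leaf shows that $Q\ge0$. From (\ref{eq:offer}), for any arc $e$ entering $v$,
\begin{equation}\label{eq:three}
f_v'\le Q,\qquad h_v'\le\max\{\hat h_v,f_v'\},\qquad g_v'\le\max\big\{a_e+c_e,\ \tfrac12(a_e+c_e+b_e)\big\}.
\end{equation}
For the second inequality, note that $\off{j_v}{i_v}=(\min\{g_v,p_v\})_+\le\hat h_v$ and $\off{i_v}{j_v}=(w_v-\hat h_v)_+$. If $e=(u,v)$ and $R=H_u+c_e$, it follows that
\begin{equation}\label{eq:options}
H_v'\le\max\Big\{H_v-\delta,\ \ Q+\delta,\ \ \frac{Q+R}2+\delta,\ \ \frac{2Q+R+H_v}4+\delta\Big\}.
\end{equation}
For a walk ending with $e$, replacing $H_v$ by $Q$ in $\Delta$ extends the walk by an arc. Replacing $H_v$ by $R$ deletes its last arc.

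Call $v$ \emph{blocked} if $f_v>g_v+2\rho$. Then $f_v'\ge g_v'$, so $\hat h_v'=f_v'$ and only the first two terms of (\ref{eq:options}) are needed. At a source we have $H_v'\le\max\{0,Q\}$.

If $v$ is free and unblocked, then $\hat h_v\le p_v+\rho$, and (\ref{eq:three}) gives $h_v\le h_v'+\rho\le\hat h_v+2\rho$. So $H_v\le p_v+3\rho$, and symmetrically $L_v\ge p_v-3\rho$. If both ends of $e=(u,v)$ are free and unblocked, then $g_v'\ge p_v-2\rho$, and the last inequality of (\ref{eq:three}) yields $p_v\le p_u+c_e+10\rho$. Therefore
\begin{equation}\label{eq:short}
\Delta(P)\le16\rho\quad\text{if $|P|\le1$ and the nodes of $P$ are free and unblocked.}
\end{equation}

\paragraph{The barrier.}
Let $Y(k)=-\frac\sigma2(k-1)_+-2\delta k(k+1)$ for $0\le k\le k_*+2$, and continue $Y$ linearly with its last increment. The increments of $Y$ lie in $[-3\sigma/4,-4\delta]$. Also $\frac12(Y(k-1)+Y(k+1))\le Y(k)-2\delta$ for $1\le k\le k_*+1$. We claim that at time $t$ every walk satisfies
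\begin{equation}\label{eq:claim}
\Delta(P)\le Y(|P|)+\eta_t,\qquad \eta_t=\max\{23\rho,\ 2D+2\delta-\kappa\delta t\}.
\end{equation}

For $t=0$ this follows from (\ref{eq:crude}). At any time it suffices to treat $|P|\le k_*$. Indeed, if $k_*\ge8D/\sigma$, then (\ref{eq:crude}) covers the longer walks. Otherwise a longer walk contains a cycle, which we may delete by (\ref{eq:cycles}) and the bound on the increments of $Y$.

Assume (\ref{eq:claim}) at time $t$, and let $k=|P|\le k_*$. By convexity of $\Delta$, it is enough to prove
\begin{equation}\label{eq:goal}
\Delta'(P)\le Y(k)+\eta_t-\delta .
\end{equation}
In the case covered by (\ref{eq:short}), we have $\Delta'(P)\le18\rho$ and $Y(k)\ge-4\delta$, which suffices. If $P$ is a single terminal, then $\Delta'(P)\le\max\{0,Y(1)+\eta_t\}$. If $P$ runs from a source to a sink, then $\Delta'(P)\le-\sigma k$. These bounds suffice as well.

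In the remaining cases, at least one end of $P$ is free, and at most $k$ of the two ends are free and unblocked. A terminal end contributes a constant to $\Delta$. At each free end apply (\ref{eq:options}) or its counterpart, using the end arc of $P$ if the end is unblocked. The maximizing term is a constant $\beta=\pm\delta$ plus an average over changes $\xi\in\{-1,0,1\}$ of the length at that end. The two ends together delete at most $k$ arcs, so every combination of changes produces a walk, to which (\ref{eq:claim}) applies.

By the properties of $Y$, each of the four terms satisfies $\mathbb E\,Y(j+\xi)+\beta\le Y(j)-\delta$ whenever $j\le k_*+1$ and $j+\xi$ is always nonnegative. Applying this to the free ends one after the other proves (\ref{eq:goal}), and hence (\ref{eq:claim}).

\paragraph{Conclusion.}
For $t$ as in the lemma, $\eta_t=23\rho$. Take $x_v=p_v$ at free nodes, so that $L_v\le x_v\le H_v$ at all nodes. By (\ref{eq:claim}) for walks of length zero, every estimate at $v$ is within $C\rho$ of $x_v$. By (\ref{eq:claim}) for lengths one and two, $s_e(x)\ge-C\rho$ and $\ins_v(x)+\outs_v(x)\ge\sigma/2-C\rho$.

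It follows from (\ref{eq:offer}) that the offer to the buyer along $e=(u,v)$ is within $C\rho$ of $(x_u-s_e(x))_+$. Since the residual is at most $\rho$, $f_v$ is within $C\rho$ of $x_v-\outs_v(x)$. Similarly, $g_v$ is within $C\rho$ of $x_v+\ins_v(x)$. Thus $\|\alpha^t-\sA(x)\|\le C\rho$. Averaging the two estimates gives $\|\sB x-x\|\le C\rho$. So $\ins_v(x)$ and $\outs_v(x)$ differ by at most $C\rho$, and both are at least $\sigma/4-C\rho$. \qed

\section{Balancing: Proof of Lemma \ref{lem:balance}}\label{sec:balance}

We alternate steps of the balancing dynamics with small \emph{pushes} that raise the level, until all nodes are frozen. By nonexpansiveness, the true trajectory is then within the total size of the pushes from a fixed pair. The task is to bound this total and the number of steps.

We use a power of two $K\ge8$, an integer $K'\ge16K$, and $\rho=\theta_0/C_2$. These will be chosen in that order. Until then, constants $C$ do not depend on them.

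\subsection{The assisted process}

A pair $X=(x,p)$ is \emph{at level $\ell$} if $x\in\cK_\ell$, $p\in\cC_\ell(x)$, and its residual is at most $\rho$. In particular $\|\sB x-x\|\le2\rho$. Steps of the dynamics preserve this property and the cell. Paths and deficits always refer to the current $x$ and the current level. The pair $X^0$ is at some level $\ell_0$, since we may take $\ell_0$ below all its slacks.

\paragraph{Pushes.}
A push raises the level from $\ell$ to $\ell+\theta_0$. If $\omega(\ell+2\theta_0)=0$, the pair is already at the new level and is left unchanged. Otherwise, take $z$ from Lemma \ref{lem:proj} with $r=\ell+\theta_0$, and replace the pair by $(z,(z+\sB z)/2)$, which is at the new level. In this second case $\omega(\ell+3\theta_0)\ge\theta_0\ge2\rho$. So in both cases the \emph{size} of the push, meaning the distance moved, is at most
\begin{equation}\label{eq:push}
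2\,\omega(\ell+3\theta_0).
\end{equation}
Successive cells are nested, and the frozen set only grows.

\paragraph{Waits.}
For $j\ge0$, divide $[\ell_0,\infty)$ into consecutive intervals of length $\theta_j=2^j\theta_0$. On reaching level $\ell$, go through the intervals $I=[\ell,\ell+\theta)$ that start there, in decreasing order of length. For each of them, let
\[
d_I=\operatorname{dist}\big(x,\ \cK_{\ell+16K\theta}\cap\cC_\ell(x)\big),
\]
and \emph{wait} by running $\lfloor C_3(d_I/\theta)^2\rfloor$ steps, where $C_3$ is a large constant. Let $A_I$ be the value of $\omega(\ell+8\theta)$ at the end of this wait. After the last wait, push.

The cells are bounded, so all sufficiently long intervals have no steps in their wait, and the process is well defined. Once the level exceeds $W/2$, all nodes are frozen and the process rests at a fixed pair $(x^\infty,x^\infty)$. Call $\lambda_v=\ins_v(x^\infty)$ the \emph{final slack} of the free node $v$.

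For a walk $P$ and a given level $\ell$, write
\[
S(P;y)=\sum_{e\in P}\big(s_e(y)-\ell\big).
\]
If $P$ is active and $y$ is in the cell, every term is nonnegative.

The first lemma shows that the present deficit controls the near future.

\begin{lemma}\label{lem:stable}
Consider a moment at which the process is at $(x,p)$, at level $\ell$. Let $\theta$ be a positive multiple of $\theta_0$, and let $A=\omega(\ell+8\theta)$.
\begin{enumerate}
\item[(a)] From this moment until the level reaches $\ell+\theta$, the pushes have total size at most $CA$, and $\omega(\ell+4\theta)\le CA$ throughout.
\item[(b)] Let $z\in\cK_{\ell+\theta}\cap\cC_\ell(x)$ with $\|z-x\|\le A$. If $v$ is frozen for $z$ at level $\ell+\theta$, then $|x_v^\infty-z_v|\le CA+\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $\omega(\ell+5\theta)=0$, the pair is already at level $\ell+4\theta$, and both quantities remain zero. Otherwise $A\ge3\theta\ge\rho$. Take $y\in\cK_{\ell+4\theta}$ within $A$ of $x$, by Lemma \ref{lem:proj}. Run the dynamics from $(y,y)$ alongside the process, without pushes, and let $y^t$ be its first component. The two pairs stay within $2A+\Pi$ of each other, where $\Pi$ is the size of the pushes since the initial moment.

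Let $P$ be a path at a later moment. It was also a path initially. Remove arcs from its ends as long as they have slack at least $\ell+4\theta$ under $y^t$. What remains is empty or has ends that are frozen for $y$, so its total slack is the same under $y^t$ as under $y$. Hence $\sum_{e\in P}(\ell+4\theta-s_e(y^t))\le3A$, and the current deficit satisfies
\[
\omega(\ell+4\theta)\le7A+2\Pi .
\]
The deficit is convex and vanishes at the current level. So by (\ref{eq:push}) the next push has size at most $(2\theta_0/\theta)(7A+2\Pi)$. There are $\theta/\theta_0$ pushes, and therefore $7A+2\Pi\le7e^4A$ throughout.

(b) We may assume that $v$ is unfrozen at level $\ell$. Walk backwards from $v$ along entering arcs of least slack under $z$, until we reach a node frozen at level $\ell$ or close a cycle. This gives a path whose arcs have slack less than $\ell+\theta$ under $z$, and whose nodes are therefore frozen for $z$.

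The path contains a node $u$ with $|x_u^\infty-z_u|\le CA+\rho$. This is clear in the first case. In the second, some node $u$ of the cycle is frozen in the process when the level reaches $\ell+\theta$, because the total slack of a cycle is constant. At that moment, by (a), the process is within $CA+\rho$ of the trajectory from $(z,z)$, in which $u$ never moves.

Let $P$ be the part of the path from $u$ to $v$. Then
\[
S(P;z)\le\theta|P|\le\sum_{e\in P}\big(\ell+2\theta-s_e(z)\big)\le3A,\qquad S(P;x^\infty)\ge0 .
\]
So $x_v^\infty-z_v=x_u^\infty-z_u+S(P;z)-S(P;x^\infty)\le CA+\rho$. The lower bound follows by walking forwards.
\end{proof}

\subsection{The effect of a wait}

We use the following comparison with a random walk. Its proof is in Appendix \ref{app:barrier}.

\begin{lemma}\label{lem:barrier}
Let $(x^t,p^t)$ follow the balancing dynamics. Let $\{\Lambda_P\}$ be a family of affine functions, each with an integer length $j(P)$, and let $\mu>0$, $N\ge1$, $h\ge0$. Suppose that the following hold at all times.
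\begin{enumerate}
\item[(i)] $\Lambda_P(y)\ge\max\{0,\ \mu(j(P)-N)-h\}$ for $y\in\{x^t,p^t\}$.
\item[(ii)] If $j=j(P)>N$, there is $i\in\{1,2\}$ with $\Lambda_P(\sB x^t)\ge(\Lambda^-+\Lambda^+)/2$, where each $\Lambda^\pm$ either equals $\Lambda_Q(x^t)$ for some $Q$ of length $j\pm i$ or is at least $\mu(j\pm i-N)_+$.
\end{enumerate}
Then $\Lambda_P(x^t)\ge\frac\mu2(j(P)-N-1)$ for all $P$ and all $t\ge\lfloor C(h/\mu)^2\rfloor$.
\end{lemma}

The next lemma is the core of the proof. It says that a deficit survives a wait only if many nodes are about to freeze.

\begin{lemma}\label{lem:wait}
Let $I=[\ell,\ell+\theta)$. Let $I'$ and $I''$ be the intervals of lengths $8\theta$ and $64K\theta$ that contain it, and let $N_I$ be the number of free nodes with $\ell\le\lambda_v<\ell+K'\theta$. Then
\begin{equation}\label{eq:rec}
A_I\le C\Big(\frac1K+\frac\rho{\theta_0}\Big)A_{I'}+\frac C{K'}A_{I''}+C\theta N_I,\qquad\quad d_I\le CA_{I''}.
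\end{equation}
\end{lemma}

\begin{proof}
Put $a=16\theta$, $b=Ka$ and $d=d_I$. By Lemma \ref{lem:stable}(a) for $I'$ and $I''$, throughout the wait
\begin{equation}\label{eq:anc}
\omega(\ell+a)\le CA_{I'},\qquad\omega(\ell+8b)\le CA_{I''}.
\end{equation}
Let $z^a$ and $z^b$ be points of the cell that lie in $\cK_{\ell+a}$ and $\cK_{\ell+b}$ respectively, and are nearest to $x$ at the start of the wait. By Lemma \ref{lem:proj}, $d\le CA_{I''}$ and $\|z^a-x\|\le\min\{d,CA_{I'}\}$. Put $\zeta=\|z^a-x\|+\rho$.

Let $F_a$ be the frozen set of $z^a$ at level $\ell+a$. Let $F$ be the union of $F_a$ and the frozen set of $z^b$ at level $\ell+b$. During the wait, the process stays within $\zeta$ of the trajectory from $(z^a,z^a)$, and within $d+\rho$ of the trajectory from $(z^b,z^b)$. In the first trajectory, $F_a$ does not move and arcs with an endpoint outside $F_a$ have slack at least $\ell+a$. In the second, arcs with an endpoint outside $F$ have slack at least $\ell+b$. In particular, a cycle $P$ has $S(P;\cdot)\ge a|P|$ if it avoids $F_a$, and $S(P;\cdot)\ge b|P|$ if it avoids $F$.

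\smallskip\noindent\textbf{Step 1: Both ends in $F$.}
By Lemma \ref{lem:stable}(b) and (\ref{eq:anc}), $|x_v^t-x_v^\infty|\le C(A_{I''}+\rho)$ for $v\in F$ during the wait. A path $P$ has $|P|-1$ distinct unfrozen interior nodes, so $S(P;x^\infty)\ge K'\theta(|P|-1-N_I)$. If both ends of $P$ lie in $F$, then $S(P;x^t)\ge K'\theta(|P|-N_0)$, where
\[
N_0=N_I+1+\frac{C(A_{I''}+\rho)}{K'\theta}.
\]
Since $S\ge0$ and $K'\theta\ge b$, we obtain
\begin{equation}\label{eq:FF}
S(P;x^t)\ge b(|P|-N_0).
\end{equation}
By deleting cycles, (\ref{eq:FF}) extends to active walks with both ends in $F$ and interior outside $F$.

\smallskip\noindent\textbf{Step 2: One end in $F_a$.}
For an active walk $P$ starting at $u\in F_a$, let $j(P)$ be the number of arcs after its last visit to $F$, and put
\[
\Lambda_P(y)=S(P;y)+z_u^a+\zeta-y_u .
\]
This depends on $y$ only through the last node $v$ of $P$. During the wait it lies between $S(P;y)$ and $S(P;y)+2\zeta$ for $y\in\{x^t,p^t\}$.

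We apply Lemma \ref{lem:barrier} with $\mu=b$, $N=N_0$ and $h=2d$. The last $j(P)$ arcs contribute at least $bj(P)-2(d+\rho)$, which gives (i). For (ii), let $P^-$ be $P$ without its last arc, and let $P^+$ be $P$ extended by an arc of least slack leaving $v$. Then, for $y=x^t$,
\[
\Lambda_P(\sB y)=\Lambda_P(y)-\tfrac12\big(\ins_v(y)-\outs_v(y)\big)\ge\tfrac12\big(\Lambda_{P^-}(y)+\Lambda_{P^+}(y)\big).
\]
Here $j(P^-)=j(P)-1$. Either $j(P^+)=j(P)+1$, or $P^+$ ends in $F$ and (\ref{eq:FF}) applies to its last $j(P)+1$ arcs. So after $\lfloor C(d/\theta)^2\rfloor$ steps,
\begin{equation}\label{eq:one}
S(P;x^t)\ge\tfrac b2(j(P)-N_0-1)-2\zeta .
\end{equation}
The symmetric bound holds for walks ending in $F_a$.

Now let $P$ be any path that meets $F_a$. Cut it at its first and last visits to $F$. One of the three pieces has at least $|P|/3$ arcs. If it is the middle piece, use (\ref{eq:FF}). If it is an outer piece, prolong it along $P$ to a node of $F_a$ and use (\ref{eq:one}) or its symmetric version. Thus $S(P;x^t)\ge\frac b6(|P|-N_1)$ with $N_1=3N_0+3+12\zeta/b$. Since $b\ge6a$ and $S\ge0$,
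\begin{equation}\label{eq:meet}
S(P;x^t)\ge a(|P|-N_1).
\end{equation}
By deleting cycles, (\ref{eq:meet}) extends to active walks with an end in $F_a$ and interior outside $F_a$.

\smallskip\noindent\textbf{Step 3: Walks avoiding $F_a$.}
Starting from the time at which (\ref{eq:meet}) becomes valid, apply Lemma \ref{lem:barrier} to these walks, with $\Lambda_P=S(P;\cdot)$, $j(P)=|P|$, $\mu=a$, $N=N_1$ and $h=2d$. Condition (i) follows from $S(P;y)\ge a|P|-2\zeta$. For (ii), let $P^-$ be $P$ without its two end arcs, and let $P^+$ be $P$ extended at both ends by arcs of least slack. As before,
\[
S(P;\sB y)\ge\tfrac12\big(S(P^-;y)+S(P^+;y)\big).
\]
Either $P^+$ avoids $F_a$, or (\ref{eq:meet}) applies to it.

If $C_3$ is large enough, the wait covers Steps 2 and 3. At its end, every path satisfies $S(P;x)\ge\frac a2(|P|-N_1-1)$. Since $a/2=8\theta$,
\begin{equation}\label{eq:almost}
A_I\le8\theta(N_1+1)\le C\Big(\frac{A_{I'}}K+\frac{A_{I''}}{K'}+\theta N_I+\theta\Big).
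\end{equation}

\smallskip\noindent\textbf{Step 4: Removing the last term.}
We may assume $A_I>0$, so some active arc has slack less than $\ell+8\theta$. Extend it repeatedly at an unfrozen end by an arc of least slack, at most $\lceil\theta/(4\rho)\rceil$ times. Since $|\ins_v-\outs_v|\le4\rho$, all arcs obtained have slack less than $\ell+10\theta$.

Suppose that both ends become frozen, or that a cycle of unfrozen nodes closes. The total slack of that walk or cycle is the same under $x^\infty$. So one of its unfrozen nodes has final slack less than $\ell+10\theta$, and $N_I\ge1$. Otherwise we obtain a path with at least $\theta/(4\rho)$ arcs, and $\omega(\ell+a)\ge\theta^2/\rho$. In either case (\ref{eq:anc}) gives $\theta\le\theta N_I+C(\rho/\theta_0)A_{I'}$. Substituting this in (\ref{eq:almost}) proves the lemma.
\end{proof}

\subsection{Summing over scales}

Let $\cS_j$ be the sum of $A_I$ over the intervals of length $\theta_j$, and let $R=\sup_j\cS_j/\theta_j$. This is finite, because $A_I\le8(n+1)\theta_j$ and the number of intervals with $A_I>0$ is bounded uniformly in $j$.

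Sum (\ref{eq:rec}) over the intervals of length $\theta_j$. Each $I'$ occurs $8$ times, each $I''$ occurs $64K$ times, and each free node is counted in at most $K'+1$ of the numbers $N_I$. Hence
\[
R\le\Big[64\,C\Big(\frac1K+\frac\rho{\theta_0}\Big)+\frac{(64K)^2C}{K'}\Big]R+C(K'+1)n .
\]
Choose $K$, then $K'$, so that the bracket is at most $1/2$ whenever $C_2\ge K$. From now on constants may depend on $K$ and $K'$, and we have
\[
\cS_j\le Cn\theta_j\qquad\text{for all }j.
\]
By (\ref{eq:push}), the total size of all pushes is $\Pi\le2\cS_0\le Cn\theta_0$. Choose $C_2\ge K$ larger than this last constant.

It remains to count the steps. The process always lies within $D+\Pi$ of the original fixed pair $(x^*,x^*)$. The current cell and the ball of radius $D+\Pi$ about $x^*$ are both invariant under $\sB$, and both contain $x$. By Brouwer's theorem their intersection contains a fixed point of $\sB$. Thus $d_I\le2(D+\Pi)$ for every $I$. By (\ref{eq:rec}), the $d_I$ for intervals of length $\theta_j$ sum to at most $Cn\theta_j$. The total number of steps is therefore at most
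\[
\sum_{j\ge0}\frac{C(D+\Pi)\,n\theta_j}{\theta_j^2}\le Cn\Big(\frac D{\theta_0}+n\Big).
\]
After this many steps, the unassisted dynamics is within $\Pi\le C_2n\theta_0$ of $(x^\infty,x^\infty)$. \qed

\section{Lower bounds: Proof of Theorem \ref{thm:lower}}

Scale so that $W=1$, and let $L$ be the largest even integer with $2L+4\le n$. Both instances below have $L$ matched pairs $(i_v,j_v)$ of weight $1$.

\paragraph{A path.}
Index the pairs by $1\le v\le L$ and add players $i_0$ and $j_{L+1}$. Join $i_v$ to $j_{v+1}$ with weight $7/8$ for $1\le v<L$, and with weight $3/8$ for $v=0,L$. Splitting each matched edge equally gives slack $1/8$ on all other edges. Adding a disjoint edge of weight $2\sigma$ therefore makes the margin exactly $\sigma$.

Let $y_v=10^{-2}\sin(\pi v/(L+1))$ and $\mu=\sqrt{\cos(\pi/(L+1))}$. For $r\in[0,1]$, let $i_0$ and $j_{L+1}$ send zero, and set
\[
\alf{i_v}{j_{v+1}}=\tfrac12+ry_v,\quad \alf{j_v}{i_{v-1}}=\tfrac12-ry_v,\quad
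\alf{i_v}{j_v}=\tfrac38+\frac{ry_{v+1}}\mu,\quad \alf{j_v}{i_v}=\tfrac38-\frac{ry_{v-1}}\mu .
\]
By (\ref{eq:offer}) and the identity $y_{v-1}+y_{v+1}=2\mu^2y_v$, the map $\sT$ replaces $r$ by $\mu r$. Starting from $r=1$, we get
\[
\gamma^t_{i_v}=\tfrac12+\mu y_v\big(1-\kappa(1-\mu)\big)^t .
\]
Since $1-\mu\le C/L^2$, the error exceeds $\eps$ for all $t\le cn^2\log(1/\eps)$. If $\sigma>1/(32L)$, then $n/\sigma\le Cn^2$ and the theorem follows.

\paragraph{A price war.}
Now let $\sigma\le1/(32L)$. Index the pairs by $v=0,\dots,L-1$ modulo $L$. Put $\eta=4\sigma/L$ and $q_v=\eta\min\{v,L-v\}$. The $q_v$ have mean $\sigma$ and lie in $[0,2\sigma]$. Join $i_v$ to $j_{v+1}$ with weight $1-q_v$. Join one more player $i_*$ to $j_0$ and to $j_1$ with weight $3/4$.

Pay $x_v$ to $i_v$ and $1-x_v$ to $j_v$, where $x_0=1/8$ and $x_{v+1}=x_v+q_v-\sigma$. Then $|x_v-1/8|\le1/32$ and (\ref{eq:margin}) holds. The mean slack around the cycle is always $\sigma$, so the margin is exactly $\sigma$. The player $i_*$ is unmatched, and $\gamma^\infty_{i_*}=0$.

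Start from $\alf{i_v}{j_v}=\frac12-q_v$ and $\alf{j_v}{i_v}=\frac12-q_{v-1}$, with both messages from $i_*$ equal to $1/4$ and all other messages equal to $1/2$. The offers on $(i_v,j_{v+1})$ equal $\frac12-q_v$, and those on matched edges are within $\eta/2$ of $1/2$. The player $i_*$ offers $1/2$ and is offered $1/4$. Since $q_0=0$ and $q_{L-1}=\eta$, the residual is at most $\eta$.

The residual never increases, so $\gamma^t_{i_*}\ge\frac14-\eta t\ge\frac18$ for all $t\le L/(32\sigma)$. Taking the slower of the two instances proves the theorem. \qed

\begin{thebibliography}{99}
\bibitem{ANP} G.~Amir, F.~Nazarov and Y.~Peres, \emph{Convergence rate of $\ell^p$-energy minimization on graphs: sharp polynomial bounds and a phase transition at $p=3$}, arXiv:2508.19411.
\bibitem{Azar} Y.~Azar, B.~Birnbaum, L.~E.~Celis, N.~R.~Devanur and Y.~Peres, \emph{Convergence of local dynamics to balanced outcomes in exchange networks}, FOCS 2009.
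\bibitem{BB} J.-B.~Baillon and R.~E.~Bruck, \emph{The rate of asymptotic regularity is $O(1/\sqrt n)$}, Lecture Notes in Pure and Appl.\ Math.\ 178 (1996).
\bibitem{B15} M.~Bayati, C.~Borgs, J.~Chayes, Y.~Kanoria and A.~Montanari, \emph{Bargaining dynamics in exchange networks}, J.\ Econom.\ Theory 156 (2015); arXiv:1004.2079.
\bibitem{CDP} L.~E.~Celis, N.~R.~Devanur and Y.~Peres, \emph{Local dynamics in bargaining networks via random-turn games}, WINE 2010.
\bibitem{CSV} R.~Cominetti, J.~A.~Soto and J.~Vaisman, \emph{On the rate of convergence of Krasnosel'ski\u{\i}--Mann iterations and their connection with sums of Bernoullis}, Israel J.\ Math.\ 199 (2014); arXiv:1206.4195.
\bibitem{CookY} K.~S.~Cook and T.~Yamagishi, \emph{Power in exchange networks: a power-dependence formulation}, Social Networks 14 (1992).
\bibitem{DV} M.~Draief and M.~Vojnovi\'c, \emph{Bargaining dynamics in exchange networks}, Microsoft Research Technical Report MSR-TR-2010-91; see also arXiv:1202.1089.
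\bibitem{K09} Y.~Kanoria, M.~Bayati, C.~Borgs, J.~Chayes and A.~Montanari, \emph{A natural dynamics for bargaining on exchange networks}, arXiv:0911.1767.
\bibitem{K11} Y.~Kanoria, M.~Bayati, C.~Borgs, J.~Chayes and A.~Montanari, \emph{Fast convergence of natural bargaining dynamics in exchange networks}, SODA 2011.
\bibitem{KT} J.~Kleinberg and \'E.~Tardos, \emph{Balanced outcomes in social exchange networks}, STOC 2008.
\bibitem{Rochford} S.~C.~Rochford, \emph{Symmetrically pairwise-bargained allocations in an assignment market}, J.\ Econom.\ Theory 34 (1984).
\bibitem{SS} L.~J.~Schulman and A.~Sinclair, \emph{Analysis of a classical matrix preconditioning algorithm}, arXiv:1504.03026.
\end{thebibliography}

\appendix
\section{Proofs of auxiliary lemmas}

\subsection{Raising the level: Proof of Lemma \ref{lem:proj}}\label{app:proj}

The cell $\cC_\ell(x)$ is defined by difference constraints, so it is closed under coordinatewise maxima. Iterate $y\mapsto\max\{y,\sB_ry\}$ from $x$. The iterates increase and stay in the cell. By monotonicity, their limit $\bar x$ is the least vector satisfying $\bar x\ge x$ and $\sB_r\bar x\le\bar x$.

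Call $v$ \emph{raised} if $\bar x_v>x_v$. Raised nodes are unfrozen, and by minimality they satisfy $\min\{\ins_v,r\}=\min\{\outs_v,r\}$ at $\bar x$. Call an arc $e=(u,v)$ \emph{tight} if $u$ is raised and $s_e(\bar x)=\outs_u(\bar x)\le r$. We claim that from every raised node, tight arcs lead to a node that is not raised.

Otherwise there is a set $Q$ of raised nodes, strongly connected by tight arcs, that no tight arc leaves. Lower $\bar x$ slightly on $Q$. By monotonicity, the inequality $\sB_r\bar x\le\bar x$ persists outside $Q$. It also persists on $Q$, for one of two reasons.
\begin{itemize}
\item If $Q$ is a single node $v$ with no tight arc, then $\outs_v>r$, and this remains true.
\item Otherwise $\outs_v\le\outs_u$ along each tight arc $(u,v)$ of $Q$, so $\outs$ has a constant value $\lambda$ on $Q$. After the lowering, $\outs_v$ still equals $\lambda$, and each $v\in Q$ is still entered by an arc of slack $\lambda$.
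\end{itemize}
This contradicts minimality and proves the claim.

So a raised node $v$ starts a path $P$ of tight arcs ending at a node that is not raised, and
\[
\bar x_v-x_v=\sum_{e\in P}\big(s_e(\bar x)-s_e(x)\big)\le\omega(r).
\]
Symmetrically, there is $\underline x\le x$ within $\omega(r)$ of $x$ such that $\sB_r\underline x\ge\underline x$. The set $\cC_\ell(x)\cap[\underline x,\bar x]$ is invariant under $\sB_r$. By Brouwer's theorem it contains a point $z^0\in\cK_r$, and $\|z^0-x\|\le\omega(r)$.

To control the residual, put $\nu=\|\sB x-x\|$ and define, coordinatewise,
\[
\Phi(y)=\operatorname{median}\{\sB y-\nu,\ z^0,\ \sB y+\nu\}.
\]
The median is monotone and commutes with translations, so it preserves difference constraints. Hence $\Phi$ maps $\cC_r(z^0)$ to itself. If $\|y-x\|\le\omega(r)$, then $\|\sB y-x\|\le\omega(r)+\nu$, and so $\|\Phi(y)-x\|\le\omega(r)$. Thus $\Phi$ has a fixed point $z\in\cC_r(z^0)\subseteq\cK_r\cap\cC_\ell(x)$ within $\omega(r)$ of $x$. It satisfies $\|\sB z-z\|\le\nu$. \qed

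\subsection{The random walk barrier: Proof of Lemma \ref{lem:barrier}}\label{app:barrier}

If $h\le\mu$, the conclusion follows from (i) at all times. Otherwise let $m=4h/\mu>4$ and $\delta=\mu/(16m)$, and define
\[
\varphi(k)=\frac{\mu k}2+\frac{\mu\,|k|\min\{|k|,2m\}}{8m},\qquad \eta_t=(h+\delta-\kappa\delta t)_+ .
\]
Then $\mu k/2\le\varphi(k)\le3\mu k_+/4$. For $0<k<m$ and $i\in\{1,2\}$, we have $\frac12(\varphi(k-i)+\varphi(k+i))\ge\varphi(k)+2\delta$.

Write $k=j(P)-N$. If $k\le0$ or $k\ge m$, condition (i) gives $\Lambda_P(x^t)\ge\varphi(k)$ at all times. For $0<k<m$, we show by induction that
\[
\Lambda_P(x^t)\ge\varphi(k)-\eta_t,\qquad \Lambda_P(p^t)\ge\varphi(k)+\delta-\eta_t .
\]
At $t=0$ both follow from (i). If they hold at time $t$, then (ii) gives $\Lambda_P(\sB x^t)\ge\varphi(k)+2\delta-\eta_t$. Since $\Lambda_P$ is affine, one step of the dynamics improves both lower bounds by $\kappa\delta$. This completes the induction.

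Finally, $\eta_t=0$ for $t\ge(64h^2/\mu^2+1)/\kappa$. From then on $\Lambda_P(x^t)\ge\varphi(k)\ge\mu k/2$ for every $P$. \qed

\end{document}
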